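\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem*{WT}{Window Theorem}
\newtheorem*{TT}{Tangency Tower Theorem}
\newtheorem*{LT}{Lorenz Tower Theorem}
\newcommand{\eps}{\varepsilon}
\newcommand{\bp}{\mathbf p}
\newcommand{\bB}{\mathbb B}
\newcommand{\bR}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\thk}{\operatorname{th}}
\newcommand{\head}[1]{\smallskip\noindent{\bf #1}}
\title{Infinite towers in the Lorenz system\\ and in systems of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The graph of a dynamical system has chain-recurrence classes as nodes and connecting trajectories as edges. A tower is a sequence of nodes with an edge from each one to every later one. De Leo and Yorke conjectured that infinite towers occur in generic chaotic families of any dimension, and gave numerical evidence for the Lorenz system. We prove the conjecture, in every dimension, for generic families that unfold a sectionally dissipative homoclinic tangency. We also prove, without a computer, that the Lorenz equations with $\sigma>3$ and small $b/\sigma$ have infinite towers for uncountably many values of $r$. In both cases every infinite pattern of periodic and chaotic nodes occurs. The tower is the entire graph inside a trapping region, and its last node is an odometer that attracts almost every point of that region.
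\end{abstract}

\section{Introduction and definitions}

Conley~\cite{Con78} showed how to summarize a dynamical system by a directed graph whose nodes carry all the recurrence. De Leo and Yorke proved that for the logistic map this graph is a tower~\cite{DLY20}. In~\cite{DLY21} they argued numerically that the Lorenz system has infinite towers, and they stated the {\bf Tower Conjecture}. It says that a generic chaotic family, in any dimension, has countably many cascade values and uncountably many infinite-nested values of the parameter, and that at each of them the graph contains an infinite tower ending in an almost-periodic attractor. Here we construct such towers rigorously.

\head{Nodes and edges.}
Let $\Phi$ be a map or the time-one map of a flow. An $\eps$-chain is a sequence $x_0,\dots,x_n$, $n\ge1$, with $\dist(\Phi(x_i),x_{i+1})\le\eps$. Write $x\sim y$ if, for all $\eps>0$, there are $\eps$-chains from $x$ to $y$ and back. The points with $x\sim x$ are {\bf chain-recurrent}, and their equivalence classes are the {\bf nodes}. There is an {\bf edge} $N\to N'$ between distinct nodes if a true trajectory has its backward limit set in $N$ and its forward limit set in $N'$.

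A {\bf trapping region} of a map $F$ is a compact set $U$ with $F(U)\subset\operatorname{int}U$. We use two standard facts~\cite{Con78,Aki93}.
\begin{itemize}
\item[(F1)] On a compact space, every forward limit set lies in one node, no node splits into two disjoint compact invariant sets, and the graph has no cycles. The chain-recurrent set depends upper semicontinuously on the map.
\item[(F2)] If $U$ is a trapping region of a first-return map $F$ of a diffeomorphism or flow, then taking orbits identifies the nodes of $F|U$ with the nodes of the system that meet $U$, and preserves edges.
\end{itemize}

\head{Towers of type $\bp$.}
Let $\bp=(p_1,p_2,\dots)\in\{2,3\}^{\mathbb N}$, $Q_0=1$ and $Q_n=p_1\cdots p_n$. An embedding $F$ has a {\bf tower of type $\bp$} if it has a trapping region $U$ such that:
\begin{enumerate}
\item The nodes in $U$ are exactly $N_1,N_2,\dots,N_\infty$, and $N_i\to N_j$ if and only if $i<j\le\infty$.
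\item For finite $n$, the node $N_n$ is hyperbolic with one unstable direction. If $p_n=2$, it is an orbit of period $Q_{n-1}$. If $p_n=3$, it consists of $Q_{n-1}$ cyclically permuted Cantor sets, on each of which $F^{Q_{n-1}}$ is conjugate to the golden mean shift (binary sequences without two consecutive 1's).
\item $N_\infty$ is a Lyapunov stable Cantor set that attracts Lebesgue almost every point of $U$. On it, $F$ is conjugate to the odometer $x\mapsto x+1$ of $\varprojlim\mathbb Z/Q_n\mathbb Z$.
\end{enumerate}
A diffeomorphism or flow has a tower of type $\bp$ if one of its first-return maps does.

\head{Logistic windows.}
We write the logistic map as $\ell_\mu(x)=\frac\mu2(1-x^2)-1$. Let $\bB$ be the closed unit ball of $\bR^{d-1}$. A {\bf $\delta$-window} is a continuous path $F_t$, $t$ in a compact interval, of $C^5$ embeddings $[-2,2]\times\bB\to\bR^d$ such that
\[
\|F_t(x,y)-(\ell_{\mu(t)}(x),0)\|_{C^5}\le\delta
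\]
for a continuous function $\mu$ with range $[2,4]$. For $d=1$ we drop injectivity. For example, the H\'enon maps $(\ell_\mu(x)+by,bx)$ form a $\delta$-window if $b\ne0$ is small. A family of systems {\bf contains} a $\delta$-window if, on some parameter interval, a first-return map has this form in suitable coordinates, which may depend on the parameter.

\begin{WT}
For each $d\ge2$ there is $\delta>0$ such that, in every $\delta$-window and for every $\bp$, some $F_{t(\bp)}$ has a tower of type $\bp$. Different sequences give different parameters. If $p_n=2$ for all large $n$, then $t(\bp)$ is a cascade value: it is the limit of parameters at which attracting orbits of the successive periods $Q_n$ lose stability through an eigenvalue $-1$.
\end{WT}

The countably many sequences that end in 2's give the cascade values of the conjecture, and the remaining ones give its infinite-nested values.

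\begin{TT}
Let $\Phi_t$ be a $C^\infty$ family of diffeomorphisms in dimension $d\ge2$. Suppose that $\Phi_0$ has a non-resonant periodic saddle with an eigenvalue $\lambda$ such that $|\lambda|>1$ and $|\lambda\lambda'|<1$ for every other eigenvalue $\lambda'$. Suppose that the saddle has a quadratic homoclinic tangency whose splitting changes sign at $t=0$. Then every $\bp$ is the type of a tower at parameters arbitrarily near $0$. In particular, every neighborhood of $0$ contains infinitely many cascade values and a continuum of infinite-nested values.
\end{TT}

\begin{LT}
For every $\sigma_0>3$ there is $\eps_0>0$ with the following property. If $\sigma\ge\sigma_0$ and $0<b\le\eps_0\sigma$, then there are pairwise distinct values $r(\bp)$, $\bp\in\{2,3\}^{\mathbb N}$, such that the Lorenz flow with parameters $(\sigma,b,r(\bp))$ has a tower of type $\bp$.
\end{LT}

\head{Scope.}
The conjecture needs some hypothesis beyond chaos, since a family of transitive Anosov maps has only one node. So does a volume-preserving family on a compact connected manifold, even if it has tangencies. The Lorenz theorem covers $\sigma=10$ with small $b$, and $b=8/3$ with large $\sigma$. Our $\eps_0$ is not explicit, and we do not settle the pair $(\sigma,b)=(10,8/3)$ pictured in~\cite{DLY21}.

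\head{Earlier work.}
Period-doubling cascades in higher dimensions go back to~\cite{CEK81,YA83}. The results closest to the Window Theorem are those of Gambaudo, van Strien and Tresser~\cite{GST89} and of Lyubich and Martens~\cite{LM11}. They describe the non-wandering set and the heteroclinic web of analytic period-doubling H\'enon-like maps, which is essentially the analytic case with $d=2$ and $\bp=(2,2,\dots)$. Planar Cantor attractors of other bounded types are studied in~\cite{Haz11,Yan24}. The Window Theorem gives the whole graph for all patterns and in all dimensions. It needs neither analyticity nor transversality in the parameter, and it does not use the hyperbolicity of renormalization. For the Lorenz equations, we know of no earlier proof that an infinite tower exists.

\smallskip
Section~\ref{sec:lorenz} finds windows in the Lorenz system. Section~\ref{sec:window} proves the Window Theorem. Section~\ref{sec:tangency}, which is independent of the other two, finds windows near tangencies. Auxiliary notation is local to each section.

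\section{The Lorenz system contains logistic windows}\label{sec:lorenz}

The Lorenz equations~\cite{Lor63} are
\[
x_1'=\sigma(x_2-x_1),\qquad x_2'=rx_1-x_2-x_1x_3,\qquad x_3'=x_1x_2-bx_3.
\]
Franceschini~\cite{Fra80} observed a period-doubling cascade in them. Fowler and McGuinness~\cite{FM82} and Sparrow~\cite{Spa82} studied large $\sigma$ and small $b$, by formal asymptotics and by numerics. They found trajectories that alternate between fast excursions and slow drifts along the $x_3$-axis, and this is the mechanism that we make rigorous. Tucker's theorem on the Lorenz attractor~\cite{Tuc02} concerns a different regime.

\head{Fast and slow motion.}
For $b<2\sigma$, multiply time by $\sigma+1$ and set
\[
x=x_1\sqrt{\frac{2\sigma-b}{2(\sigma+1)^3}},\qquad
w=\frac{\sigma(x_3-r+1)-x_1^2/2}{(\sigma+1)^2}.
\]
The equations become
\begin{equation}\label{eq:sf}
\ddot x+\dot x+(w+\kappa x^2)x=0,\qquad \dot w=x^2-\eps(w+\rho),
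\end{equation}
where
\[
\eps=\frac b{\sigma+1},\qquad\kappa=\frac{\sigma+1}{2\sigma-b},\qquad\rho=\frac{\sigma(r-1)}{(\sigma+1)^2}.
\]
Put $V=(x,\dot x)$. The axis $V=0$ is invariant, and for $\eps=0$ it consists of equilibria with transverse eigenvalues $-\frac12\pm\sqrt{1/4-w}$. Let $\lambda(w)$ be the larger real part, which has the sign of $-w$. For $w\ge\frac14$ let $\omega(w)=\sqrt{w-1/4}$. Direct integration gives
\begin{equation}\label{eq:zero}
\int_{-5/16}^{1/4}\lambda(w)\,dw=0 .
\end{equation}
Fix $\kappa_0\in[\frac12,\frac23)$.

\begin{lemma}
Let $\eps=0$, $\kappa=\kappa_0$ and $z\in[-\frac5{16},-\frac14]$. Both unstable branches of the axis point $w=z$ converge to an axis point $w=W(z)>0$. The function $W$ is smooth, and $W(-\frac14)\le\frac14<W(-\frac5{16})$.
\end{lemma}

\begin{proof}
The two branches are symmetric. The function
\[
G=(\dot x+x)^2+(w+x^2/2)^2+\tfrac14(2\kappa-1)x^4
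\]
satisfies $\dot G=-(2\kappa-1)x^4\le0$. Along a branch, $G\le z^2$ and $w$ increases. So the branch is bounded and $w\to W(z)\le|z|$. On its limit set $w$ is constant, and hence $V=0$ there.

While $w<\frac14$, put $\nu=\sqrt{1-4w}\le\frac32$ and $\Delta=\dot x/x-\lambda(w)$. Then
\[
\dot\Delta=-(\Delta+\nu)\Delta+(1/\nu-\kappa)x^2 .
\]
The last term is positive and $\Delta\to0$ as $t\to-\infty$. Variation of constants from $-\infty$ gives $\Delta>0$. In particular $\dot x/x>-\frac12$, so $x$ does not vanish while $w<\frac14$. If $W(z)\le\frac14$, we multiply $\Delta>0$ by $\dot w=x^2$ and integrate:
\[
\int_z^{W(z)}\lambda\,dw<\int_{-\infty}^\infty x\dot x\,dt=0 .
\]
This forces $W(z)>0$, and by~\eqref{eq:zero} it is impossible for $z=-\frac5{16}$. The line of equilibria is normally hyperbolic at both ends of the branch, so $W$ is smooth~\cite{Fen79}.
\end{proof}

\head{A singular cycle.}
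For small $\eps>0$, a trajectory jumps from $z$ to $W(z)$ and then drifts down the axis. On its way back to level $z$, the vector $V$ grows by about $e^{M/\eps}$ and turns by about $\Theta/\eps$, where
\[
M(z,\rho)=\int_z^{W(z)}\frac{\lambda(w)\,dw}{w+\rho},\qquad
\Theta(z,\rho)=\int_{1/4}^{W(z)}\frac{\omega(w)\,dw}{w+\rho}.
\]

\begin{lemma}\label{lem:cycle}
There are $\rho_0>-z_0>0$ such that $W_0:=W(z_0)>\frac14$, $W'(z_0)\ne0$, $\lambda(z_0)$ is irrational, and at $(z_0,\rho_0)$ we have $M=0$ and $\partial(M,\Theta)/\partial(z,\rho)\ne0$.
\end{lemma}

\begin{proof}
Let $\bar z$ be the first point of $(-\frac5{16},-\frac14]$ where $W=\frac14$, and let $-\frac5{16}<z<\bar z$. By~\eqref{eq:zero}, $\int_z^W\lambda<0$, so $M<0$ for large $\rho$. Also $M\to+\infty$ as $\rho\downarrow-z$. At any zero of $M$,
\[
\partial_\rho M=\partial_\rho M+\frac M\rho=\int_z^W\frac{w\lambda(w)\,dw}{\rho(w+\rho)^2}<0 .
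\]
Thus $M=0$ defines a smooth function $\rho(z)$. The function $\Theta(z,\rho(z))$ is positive and tends to $0$ as $z\to\bar z$. Its derivative is therefore negative on some interval. Choose $z_0$ there with $\lambda(z_0)$ irrational, and put $\rho_0=\rho(z_0)$. The Jacobian is then nonzero.

If $W'(z_0)=0$, we would have $\partial_z\Theta=0$ and $\partial_zM<0$, hence $\rho'<0$. The derivative of $\Theta(z,\rho(z))$ would be $\rho'\partial_\rho\Theta>0$, a contradiction.
\end{proof}

\head{The limit of the Poincar\'e maps.}
Put $\omega_0=\omega(W_0)$, $j=W'(z_0)/(W_0+\rho_0)$ and $k=\lambda(z_0)/(z_0+\rho_0)>0$. Define
\[
\varphi(\xi)=\frac1k\Big(\log\cos(\omega_0j\xi)-\frac{j\xi}2\Big)
\quad\text{on}\quad I=\{|\omega_0j\xi|<\pi/2\}.
\]

\begin{lemma}\label{lem:limit}
Fix compact intervals $I'\subset I$ and $[a_-,a_+]$. For $(\eps,\kappa)$ near $(0,\kappa_0)$, with $\eps>0$, there are an interval of values of $\rho$, a continuous function $a(\rho)$ on it with range $[a_-,a_+]$, and first-return maps $P_\rho$ of~\eqref{eq:sf}, continuous in $\rho$, such that in suitable coordinates $(\xi,y)\in I'\times[-1,1]$,
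\[
\sup_\rho\|P_\rho-(a(\rho)+\varphi(\xi),0)\|_{C^5}\to0
\quad\text{as }(\eps,\kappa)\to(0,\kappa_0).
\]
\end{lemma}

\begin{proof}
All limits are taken as $(\eps,\kappa)\to(0,\kappa_0)$.

\emph{Step 1: two charts.}
We use Takens' theorem with parameters~\cite{Tak71,IY91,Bon96}. Consider a smooth family of vector fields with a smooth center manifold at an equilibrium. Suppose that, for the real parts $\alpha_i$ of the hyperbolic eigenvalues, no sum $\sum n_i\alpha_i$ with integers $n_i\ge0$, $\sum n_i\ge2$, equals $0$ or some $\alpha_l$. Then there are local coordinates, of any prescribed finite smoothness jointly with the parameters, in which the center variable obeys the equation on the center manifold. In them the stable and the unstable variables obey separate linear equations, with coefficients depending only on the center variable and the parameters.

For $\eps=0$ this applies at the axis points $z_0$ and $W_0$, with the axis as center manifold. We get $C^{10}$ charts $(u,s,z)$ near $z_0$ and $(v,z)\in\mathbb C\times\bR$ near $W_0$. In both, $z=w$ on the axis and $\dot z=-\eps(z+\rho)$. Moreover
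\[
\dot u=\lambda^+u,\qquad\dot s=\lambda^-s,\qquad
\dot v=\big(-\tfrac12+i\omega(z)+O(\eps)\big)v .
\]
Here $\lambda^+=\lambda(z)+O(\eps)$, $\lambda^-<0$, and the last $O(\eps)$ is a real-linear operator.

Fix $z_2>z_0$ in the first chart. Since $M(z_0,\rho_0)=0$, we can fix $z_1<W_0$ in the second chart so close to $W_0$ that both
\[
E_1=-\int_{z_1}^{W_0}\frac{\lambda\,dw}{w+\rho_0}\quad\text{and}\quad
E_2=-\int_{z_2}^{z_1}\frac{\lambda\,dw}{w+\rho_0}
\]
are positive. Let $\Sigma$ be a small disc in $\{u=u_*\}$, $u_*>0$, centered at $(z,s)=(z_0,0)$. Flowing for a large fixed time gives a $C^{10}$ map $(z,s)\mapsto(v,Z)$ from $\Sigma$ to the second chart. For $\eps=s=0$ and $\kappa=\kappa_0$, it has $Z=W(z)$ and $v\ne0$.

\emph{Step 2: the linearized drift.}
Linearize the flow along the axis. The solution that starts from $v$ at level $Z$ reaches level $z_2$ with $u=\operatorname{Re}(\Gamma(Z)v)$, for some complex $\Gamma(Z)\neq0$. This covector solves the adjoint equation, so
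\begin{equation}\label{eq:dG}
\eps\,\partial_Z\log\Gamma=\frac{-1/2+i\omega(Z)}{Z+\rho}+O(\eps).
\end{equation}
For a branch of the logarithm that is continuous in $(Z,\rho)$, we claim that uniformly
\begin{equation}\label{eq:G}
\eps\log\Gamma(Z)\to\int_{z_2}^Z\frac{\lambda\,dw}{w+\rho}+i\int_{1/4}^Z\frac{\omega\,dw}{w+\rho}.
\end{equation}
Follow the covector backwards in time from level $z_2$, and fix a small $\tau>0$. It starts within $O(\eps)$ of the leading left eigendirection. On $[z_2,\frac14-\tau]$ this direction is uniformly attracting, so the covector stays $O(\eps)$-close to it and grows at the rate $\lambda+O(\eps)$. On $[\frac14+\tau,Z]$, formula~\eqref{eq:dG} holds in a smooth complex eigencoordinate. The remaining levels take time $O(\tau/\eps)$, so they change the angle and the logarithm of the norm by $O(\tau/\eps)$. Letting $\eps\to0$ and then $\tau\to0$ proves~\eqref{eq:G}.

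\emph{Step 3: the parameters.}
For $(z_*,\rho)$ near $(z_0,\rho_0)$, let $(v_*,Z_*)$ be the image of $(z_*,0)\in\Sigma$. Define continuous functions $L>0$, $\theta$ and $a$ by
\[
Le^{i\theta}=\Gamma(Z_*)v_*,\qquad
ka=\log\frac L{u_*}+\frac1\eps\int_{z_*}^{z_2}\frac{\lambda^+dw}{w+\rho}.
\]
By~\eqref{eq:dG} and~\eqref{eq:G}, we have $\eps ka\to M$, $\eps\theta\to\Theta$ and $\eps\,\partial_{z_*}\theta\to\partial_z\Theta\ne0$, uniformly near $(z_0,\rho_0)$.

Choose integers $n$ with $2\pi n\eps\to\Theta(z_0,\rho_0)$. On a fixed interval around $\rho_0$, the equation $\theta=2\pi n$ defines a continuous function $z_*(\rho)$. Its graph converges to the level curve of $\Theta$ through $(z_0,\rho_0)$. By Lemma~\ref{lem:cycle}, $M$ has a simple zero on that curve. Hence $a(\rho)=a(z_*(\rho),\rho)$ has range $[a_-,a_+]$ on some subinterval, and this subinterval shrinks to $\rho_0$. We restrict $\rho$ to it.

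On $\Sigma$ put $z=z_*+\eps\xi$ and $s=\eps^2y$. From now on, error terms are measured in $C^5$ with respect to $(\xi,y)$. After the jump, $v=v_*+o(1)$, and the drift from level $Z$ to level $Z_*$ takes the signed time $j\xi+o(1)$. Over bounded times, the equation for $v$ converges, with derivatives, to one with constant coefficients. Therefore
\begin{equation}\label{eq:lin}
\operatorname{Re}(\Gamma(Z)v)=L\big(e^{-j\xi/2}\cos(\omega_0j\xi)+o(1)\big).
\end{equation}

\emph{Step 4: the nonlinear terms.}
Fix $\eta>0$ much smaller than $E_1$ and $E_2$, and let $C$ denote absolute constants. Let $\bar w(t)$, $0\le t\le t_1$, be the axis solution from $z_1$ to $z_2$. Then $t_1=O(1/\eps)$. Since $E_2>0$ and $\lambda$ changes sign only once, $\int_0^t\lambda(\bar w)\le0$ for all $t\le t_1$.

Take complex initial data for~\eqref{eq:sf} with $|V|,|w-z_1|\le e^{-\eta/\eps}$. As long as $|V|\le e^{-\eta/(3\eps)}$, the coefficient $w+\kappa x^2$ is exponentially close to $\bar w$. Freezing it on time intervals of a large fixed length gives
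\[
|V(t)|\le|V(0)|\exp\Big(\frac\eta{2\eps}+\int_0^t\lambda(\bar w)\Big).
\]
So the assumed bound on $V$ holds up to time $t_1$. The time-$t_1$ map is thus holomorphic and bounded on this polydisc, with $|V(t_1)|\le e^{-E_2/\eps}$.

Read this map from level $z_1$ of the second chart to the first chart, as $v_1\mapsto(u,s,z-z_2)$ for $|v_1|\le e^{-2\eta/\eps}$. It sends $0$ to $0$. By Cauchy's estimates, and because $u$ and $s$ vanish on the axis, its $C^7$ norm is $O(e^{(C\eta-E_2)/\eps})$ in the components $u,s$ and $O(e^{C\eta/\eps})$ in the third.

Our trajectories reach level $z_1$ with $\|v_1\|_{C^5}\le e^{(\eta-E_1)/\eps}$. By Taylor's formula, $u$ differs from its linear approximation by $O(e^{(C\eta-E_2-2E_1)/\eps})$. This is $o(L)$, since~\eqref{eq:G} gives $L\ge e^{-(E_1+E_2+\eta)/\eps}$. Hence $u$ is given by the right side of~\eqref{eq:lin}, while $s$ and $z-z_2$ are exponentially small.

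\emph{Step 5: the return.}
For $\xi\in I'$ we have $u>0$. The trajectory meets $\{u=u_*\}$ at the level $z'$ given by
\[
\frac1\eps\int_{z'}^z\frac{\lambda^+dw}{w+\rho}=\log\frac{u_*}u .
\]
With $z'=z_*+\eps\xi'$, the definition of $a$ turns this into $\xi'=a+\varphi(\xi)+o(1)$. The new $s$ is exponentially small, so $y'=o(1)$. The trajectory stays near the simple closed curve formed by the jump and the axis segment, and follows it once. So this is its first return to $\Sigma$.
\end{proof}

\begin{proof}[Proof of the Lorenz Tower Theorem]
The analytic function $\varphi$ has $\varphi''<0$ and tends to $-\infty$ at both ends of $I$. Let $c$ be its critical point and $\varphi_a=a+\varphi$. When $\varphi_a(c)\ge c$, concavity gives a unique fixed point $\xi_a<c$, and $\varphi'(\xi_a)>1$. Let $\hat\xi_a>c$ be its other preimage. The analytic function $\varphi_a(c)-\hat\xi_a$ is negative when $\varphi_a(c)=c$ and positive for large $a$. So it changes sign at some $a_*$.

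At $a_*$, the nondegenerate critical point is mapped to $\xi_a$ in two steps, and its preimages under the increasing branch converge to $\xi_a$. Koenigs' linearization at $\xi_a$ is analytic in $a$. By Lemma~\ref{lem:rescale} below, with $d=1$, the family $\varphi_a$ contains a $\delta/2$-window, where $\delta$ is the constant of the Window Theorem for $d=2$.

This window involves a fixed iterate on a compact subset of $I$. By Lemma~\ref{lem:limit}, the $\rho$-family~\eqref{eq:sf} contains a $\delta$-window for all $(\eps,\kappa)$ near $(0,\kappa_0)$ with $\eps>0$.

Finally, $\sigma\ge\sigma_0$ and $b\le\eps_0\sigma$ give $\eps<\eps_0$ and $\frac12<\kappa\le(1+1/\sigma_0)/(2-\eps_0)$. For small $\eps_0$ this confines $\kappa$ to a fixed compact subset of $[\frac12,\frac23)$, so finitely many $\kappa_0$ suffice. Now apply the Window Theorem.
\end{proof}

\section{Every logistic window contains towers of every type}\label{sec:window}

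\head{Some history.}
The decomposition of a unimodal map into hyperbolic levels is due to Jonker and Rand~\cite{JR80}. The bounds in Lemma~\ref{lem:bounds} follow Sullivan's shortest-interval argument~\cite{Sul92,dMvS93}; we prove them because we need a uniform finite version. The coordinate change in Lemma~\ref{lem:block} adapts the planar one of de Carvalho, Lyubich and Martens~\cite{CLM05}.

We use the following results on maps with negative Schwarzian derivative $Sg$, all in~\cite{dMvS93}.
\begin{itemize}
\item (Singer) A non-repelling periodic orbit attracts a critical point or an endpoint of the interval.
\item (Guckenheimer) A unimodal map with a nondegenerate critical point has no wandering interval.
\item (Ma\~n\'e) A compact invariant set without critical points and without non-repelling periodic points is uniformly expanding.
\item (Koebe) If $\psi$ is the inverse of a diffeomorphic branch with image $T$, then $|\psi''/\psi'|(y)\le2/\dist(y,\partial T)$. This bounds distortion and lets us pull back definite space around a subinterval.
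\end{itemize}

\subsection{One-dimensional maps}

Let $\cS$ be the set of $C^3$ maps $g$ of $[-1,1]$ into itself with $g(\pm1)=-1$, a single critical point $c$, $g(c)\ge c$, and $g'g'''-\frac32(g'')^2<0$. Write $c_k=g^k(c)$. Let $\cS_B\subset\cS$ be given by
\[
\|g\|_{C^3}\le B,\quad\operatorname{Lip}g'''\le B,\quad
|g'(x)|\ge\frac{|x-c|}B,\quad g'g'''-\tfrac32(g'')^2\le-\frac1B .
\]
This set is compact in the $C^3$ topology.

\head{Doubling and tripling.}
Note that $c_2\ge c$ implies $c_3\ge c_2$. Let $p\in\{2,3\}$ and suppose that $c_p\le c<c_1$. Then $c_2\le c$, strictly if $p=3$, and Taylor's formula gives
\begin{equation}\label{eq:gap}
c_1-c\ge2/\max|g''|.
\end{equation}
Let $e$ be the first critical point of $g^p$ to the right of $c$. Then $g^p$ increases on $[c,e]$ and $g^p(e)=c_1\ge e$. Since $((g^p)')^{-1/2}$ is strictly convex, the derivative of $g^p(x)-x$ has the successive signs $-,+,-$. So $g^p$ has a unique fixed point $\beta\in(c,e)$. It is repelling, and $g^p(x)<x$ on $(c,\beta)$.

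Let $\hat\beta<c$ satisfy $g(\hat\beta)=g(\beta)$. We call $g$ {\bf $p$-renormalizable} if, in addition, $c_p\ge\hat\beta$. For $p=2$ we have $g(\beta)=\beta$, and for $p=3$ we have $g^2(\beta)<\hat\beta<\beta<g(\beta)$. In both cases $[\hat\beta,\beta]$ and its next $p-1$ images have disjoint interiors.

The map $Rg\in\cS$ is $g^p|[\hat\beta,\beta]$, rescaled affinely so that $\beta$ goes to $-1$ and $\hat\beta$ to $1$. It satisfies $Rg(x)>x$ between $-1$ and its critical point. By~\eqref{eq:gap}, the $p$-renormalizable maps in a compact subset of $\cS$ form a compact set, on which $R$ is continuous. ``Renormalizable'' always refers to periods 2 and 3.

Call $g$ {\bf low} if $c_2\ge c$, and {\bf high} if $c_2,c_3,c_4<c$. A map with $c_1=c$ is low, and one with $c_1=1$ is high.

\begin{lemma}\label{lem:path}
Let $p\in\{2,3\}$. A path in $\cS$ from a low map to a high map has a subpath of $p$-renormalizable maps along which $Rg$ goes from a map with $c_1=c$ to a map with $c_1=1$.
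\end{lemma}

\begin{proof}
Begin at the last time when $c_p\ge c$. From then on $c_p\le c<c_1$, by~\eqref{eq:gap}, so $\beta$ is defined and continuous. At the high end, $c_p<c$ and $c_{p+1}<c<g(\hat\beta)$, so $c_p<\hat\beta$. Stop at the first time when $c_p=\hat\beta$.
\end{proof}

If $g$ is $m$ times renormalizable, write $R^mg=A^{-1}g^qA$. Here $q$ is the product of the periods and $A:[-1,1]\to J$ is affine.

\begin{lemma}\label{lem:bounds}
There is an absolute constant $B_0$ such that, for every $B$, all large $m$ and every $m$ times renormalizable $g\in\cS_B$:
\begin{enumerate}
\item $R^mg\in\cS_{B_0}$, and its critical point lies in $[-\frac12,\frac12]$.
\item $g^{q-1}$ maps a neighborhood of $g(J)$ diffeomorphically onto a neighborhood of $J$. For $\psi=(g^{q-1})^{-1}A$ we have $|(g^j\psi)'|\le1/(8B)$ when $0\le j\le q$, and the intervals $g^j\psi((-1,1))$, $0\le j<q$, are disjoint.
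\end{enumerate}
\end{lemma}

\begin{proof}
Let $J^j=g^j(J)$, $1\le j\le q$. These intervals have disjoint interiors, and $c\in J^q\subset J$. Their maximal length tends to $0$ as $m\to\infty$, uniformly in $\cS_B$. Otherwise compactness would give an infinitely renormalizable map and an interval contained in its cycles of all levels, which would be wandering. Hence $|J|\to0$ too. By compactness, the $J^j$ stay a definite distance from $\pm1$.

\emph{Space around $J$.}
Let $T_k\supset J^1$ be the maximal interval of monotonicity of $g^{k-1}$, where $1\le k\le q$. We claim:
\begin{quote}
$(*)$ On each side of $J^k$, the interval $g^{k-1}(T_k)$ either reaches $\pm1$ or contains some $J^l$ with $l<k$.
\end{quote}
Indeed, an endpoint of $T_k$ other than $\pm1$ is sent to $c$ by some $g^i$ with $i<k-1$. The $g^i$-image of that side joins $J^{i+1}$ to $c$, so it contains the part of $J$ on one side of $c$. The final image then contains $J^{k-1-i}$.

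Now let $J^k$ be the shortest of the intervals. Extend it on each side to the far end of the nearest $J^l$, or to $\pm1$ if there is none, and call the result $Z$. For large $m$, both added pieces are at least as long as $J^k$. By $(*)$, $Z$ pulls back diffeomorphically to an interval $Z_1\supset J^1$. Put $V=g^{-1}(Z_1)$. By Koebe's inequality, and since $g$ is nearly quadratic at the scale of $J$, both components of $V\setminus J$ have length at least $\tau|J|$, with $\tau>0$ absolute.

The only critical point of $g^k$ in $\operatorname{int}V$ is $c$. Suppose that $J^j\subset\operatorname{int}V$ with $j<q$. Then $j+k\le q$, since otherwise $g^k$ would have a critical point in $J^j$. But then $J^{j+k}\subset\operatorname{int}Z$, contrary to the choice of $Z$. So there is no such $J^j$, and $(*)$ with $k=q$ gives $g^{q-1}(T_q)\supset V$.

The interval $J^q$ contains $c$ and an endpoint of $J$, so $|J^q|\ge|J|/3$. Koebe's inequality now gives $|(g^j\psi)'|=O(|J^{j+1}|)$ for $j<q$, while $g^q\psi=gA$. If two of the open intervals in statement~2 met, a point of $\operatorname{int}J$ would return to $\operatorname{int}J$ in fewer than $q$ steps. This proves statement~2.

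\emph{Derivatives.}
Let $A_1:[0,1]\to J^1$ be affine and increasing. Write $R^mg=\phi\circ P$, where $P=A_1^{-1}gA$ and $\phi=A^{-1}g^{q-1}A_1$. As $m\to\infty$, $P\to1-x^2$ in $C^{3,1}$, uniformly in $\cS_B$. Put $x_j=g^{j-1}A_1$ and $d_j=\dist(J^j,c)$ for $1\le j<q$. Koebe's inequality gives, with absolute constants,
\[
\phi'\asymp1,\quad\phi''=O(1),\quad|x_j'|\asymp|J^j|,\quad x_j''=O(|J^j|),\quad|J^j|=O(d_j).
\]
We have $S\phi=\sum_{j<q}Sg(x_j)(x_j')^2$, and all terms are negative. In a neighborhood of $c$ whose size depends only on $B$,
\[
1\le-(x-c)^2Sg(x)\le2,\qquad|(Sg)'(x)|\le4|x-c|^{-3}\ \text{ a.e.}
\]
If $J^j$ lies in this neighborhood, its term is comparable to $-|J^j|^2/d_j^2$ and has Lipschitz constant $O(|J^j|^2/d_j^2)$. These numbers have an absolutely bounded sum, because
\[
\int_0^1S\phi=\Big[\frac{\phi''}{\phi'}\Big]_0^1-\frac12\int_0^1\Big(\frac{\phi''}{\phi'}\Big)^2=O(1).
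\]
The other terms have total Lipschitz norm at most $C_B\sum|J^j|^2$, which tends to $0$. So $S\phi$ has an absolute Lipschitz bound, and $\phi$ has an absolute $C^{3,1}$ bound. The remaining two inequalities defining $\cS_{B_0}$ follow from $\phi'\asymp1$, $S\phi\le0$ and $P\to1-x^2$.
\end{proof}

Enlarge $B_0$ so that $\ell_\mu\in\cS_{B_0}$ for $2\le\mu\le4$. {\bf We fix $B=2B_0$ and one corresponding $m$.}

\head{The building blocks.}
For renormalizable $g$, the core $K(g)=[c_2,c_1]$ lies in $(-1,1)$, $g(K)=K$ and $c_3>c_2$. So for all small $\varsigma>0$ the interval
\[
I(g)=[c_2-2B\varsigma,\;c_1+\varsigma]
\]
is a trapping region for every renormalizable $g\in\cS_B$, and each of its points enters $K(g)$. We fix one such $\varsigma$. With another constant in place of $B$, the same formula gives arbitrarily small trapping neighborhoods of the core of any renormalizable map.

For $p=2$ let $\Lambda(g)=\{\beta\}$. For $p=3$ let $\Lambda(g)$ be the set of points whose orbits stay in
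\[
[g^2(\beta),\hat\beta]\cup[\beta,g(\beta)].
\]
The first interval is mapped onto the second, and the image of the second covers both. Let $\Lambda_i$, $b_i$ and $K_i$ be the $g$-orbits of the copies, in the original coordinate, of $\Lambda(R^{i-1}g)$, $\beta(R^{i-1}g)$ and $K(R^ig)$.

\begin{lemma}\label{lem:1d}
Let $g\in\cS_B$ be $m+1$ times renormalizable. The chain-recurrent set of $g|I(g)$ lies in the disjoint union $\Lambda_1\cup\dots\cup\Lambda_m\cup K_m$. For $i\le m$, the set $\Lambda_i$ is isolated and expanding, and it is a periodic orbit or a cycle of one-sided golden mean shifts. A trajectory that avoids $c$ leads from $b_i$ to $b_{i+1}$.
\end{lemma}

\begin{proof}
Every point of $K_0\setminus\Lambda_1$ enters $(\hat\beta,\beta)$. It then enters $K_1$, because $Rg(x)>x$ to the left of the critical point. In the same way, every point of $K_{i-1}\setminus\Lambda_i$ enters $K_i$. Since $K_i$ has arbitrarily small trapping neighborhoods, a point outside $K_i$ that enters it is not chain-recurrent. This gives the first claim. As $\Lambda_i\subset\operatorname{int}K_{i-1}$ is disjoint from $K_i$, it also shows that $\Lambda_i$ is isolated.

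The critical orbit stays in $K_m$. By the theorems of Singer and Ma\~n\'e, $\Lambda_i$ is expanding, so its Markov coding is a conjugacy. Finally, the preimages of $\beta(R^ig)$ under the increasing branch of $R^ig$ avoid the critical point and converge to $-1$, which represents $b_i$.
\end{proof}

\subsection{Windows within windows}

Let $F=(f,h):[-1,1]\times\bB\to\bR\times\bR^{d-1}$ be a $C^5$ embedding. Its {\bf profile} is $g=f(\cdot,0)$. Define its {\bf thickness} by
\[
\thk(F)=\|h\|_{C^4}+\sqrt\eta,\qquad
\eta=H^4\gamma,\quad H=1+\|F\|_{C^5},\quad\gamma=\|D_yF\|_{C^4}.
\]
The factor $H^4$ allows the fifth derivatives to grow under renormalization. Constants $C$ now depend only on $d$.

\begin{lemma}\label{lem:block}
Let $\thk(F)$ be small and let $g\in\cS_B$ be $m$ times renormalizable. There is a chart $\Psi$, depending continuously on $F$, such that $\tilde F=\Psi^{-1}F^q\Psi$ is an embedding of $[-1,1]\times\bB$, its profile satisfies $\tilde g(\pm1)=-1$, and
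\[
\|\Psi-\psi\times\mathrm{id}\|_{C^1}\le C\eta,\qquad
\|\tilde g-R^mg\|_{C^4}\le C\eta,\qquad\thk(\tilde F)\le\thk(F).
\]
\end{lemma}

\begin{proof}
The profiles lie in a compact set and $q\le3^m$, so all neighborhoods and constants below are uniform. Write $F^j=(f_j,h_j)$. The map $F$ is bounded in $C^4$, and fifth derivatives enter the chain rule linearly. So for $1\le j\le q$, over neighborhoods of $J$ and $\psi([-1,1])$,
\[
\|F^j\|_{C^4}\le C,\quad\|F^j\|_{C^5}\le CH,\quad
\|D_yF^j\|_{C^4}+\|f_j-g^j\|_{C^4}\le CH\gamma .
\]
By Lemma~\ref{lem:bounds}, for $X$ near $J$ we can solve $f_{q-1}(\chi(X,y),y)=X$ with $\chi$ near $(g^{q-1})^{-1}(X)$. Put $Y(X,y)=h_{q-1}(\chi,y)$. Both $\chi$ and $Y$ are bounded by $C$ in $C^4$ and by $CH$ in $C^5$. The identities
\[
D_y\chi=-\frac{D_yf_{q-1}}{\partial_xf_{q-1}},\qquad
D_yY=D_yh_{q-1}+\partial_xh_{q-1}\,D_y\chi
\]
give $\|D_yY\|_{C^4}\le CH^3\gamma$. In the coordinates $(X,y)$, the map $F^q$ is
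\[
G(X,y)=(f_q,h)\big(X,Y(X,y)\big).
\]
Hence $\|G\|_{C^5}\le CH$ and $\|D_yG\|_{C^4}\le CH\gamma\cdot H^3\gamma$. Also $G$ is within $CH\gamma$ of $(g^q(X),h(X,0))$ in $C^4$.

One endpoint of $J$ is a repelling fixed point of $g^q$, and the other is a regular preimage of it. For the first component of $G(\cdot,0)$ they have continuations, at distance $O(H\gamma)$. Let $\tilde A$ be the affine map sending $-1$ and $1$ to them, and set $\Psi(x,y)=(\chi(\tilde Ax,y),y)$. The first two estimates follow.

Finally, $\tilde\eta\le CH^8\gamma^2=C\eta^2$. Since $|\tilde A'|<1$, also $\|\tilde h\|_{C^4}\le\|h\|_{C^4}+C\eta$. Thus $\thk(\tilde F)\le\|h\|_{C^4}+C\eta\le\thk(F)$ for small $\eta$.
\end{proof}

\head{Choosing the parameter.}
Fix a small $\delta_1>0$. Call a path of embeddings {\bf admissible} if its thickness is at most $\delta_1$ and its profiles lie in $\cS_B$ and go from low to high.

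Take an admissible path and any $m$ periods. By Lemma~\ref{lem:path}, on some subpath the profiles are renormalizable with these periods, and $R^mg\in\cS_{B_0}$ goes from $c_1=c$ to $c_1=1$. Put $\vartheta=B^{-5}$. Cut this subpath so that $R^mg$ starts with $c_1-c=\vartheta$, ends with $1-c_1=\vartheta$, and has both quantities at least $\vartheta$ throughout.

For small $\delta_1$, Lemma~\ref{lem:block} gives $\tilde g\in\cS_B$ on the cut path. A map in $\cS_B$ with $c_1-c\le2\vartheta$ is low, by~\eqref{eq:gap}. One with $1-c_1\le2\vartheta$ is high, because $c_k+1\le2B^{-2}<B^{-1}\le c+1$ for $k=2,3,4$. So the maps $\tilde F$ again form an admissible path.

For small $\delta$, a $\delta$-window gives an admissible path. Indeed, restrict it so that $\mu$ runs from $2+2\vartheta$ to $4-2\vartheta$, staying between these values, and make an $O(\delta)$ affine change of $x$ to get $g(\pm1)=-1$.

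Now split $\bp$ into blocks of length $m$ and repeat the construction. We get nested compact parameter intervals, whose low ends $t_n$ converge monotonically to a common point $t(\bp)$. At this parameter there are embeddings
\[
F_0=F,\qquad F_n=\Psi_n^{-1}F_{n-1}^{q_n}\Psi_n,\qquad\thk(F_n)\le\delta_1 .
\]
The profile of $F_n$ lies in $\cS_B$ and is renormalizable with periods $p_{nm+1},\dots,p_{nm+m}$.

\subsection{The nodes and edges of the graph}

We use the persistence of hyperbolic sets for maps that need not be invertible~\cite{Rue89}. For a $C^1$-small perturbation, the complete orbits that stay near an isolated hyperbolic set form a hyperbolic set, and the shift on them is conjugate to the shift on the original complete orbits. Local stable and unstable manifolds vary continuously in the $C^1$ topology.

\begin{lemma}\label{lem:graph}
In Lemma~\ref{lem:block}, suppose that $\tilde g$ also lies in $\cS_B$ and is $m$ times renormalizable. Put $U=I(g)\times\bB$ and $\tilde U=I(\tilde g)\times\bB$. If $\thk(F)$ is below a constant depending only on $d$, then:
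\begin{enumerate}
\item $U$ is a trapping region. The sets $F^j\Psi(\tilde U)$, $0\le j<q$, are disjoint subsets of $U$. The maps $F^j\Psi$, $1\le j\le q$, are $\frac12$-Lipschitz.
\item The chain-recurrent points of $U$ outside these sets form $m$ isolated hyperbolic nodes $N_1,\dots,N_m$, and $F|N_i$ is conjugate to the inverse limit of $g|\Lambda_i$.
\item Let $O_i$ be the periodic orbit that continues $b_i$. For $i\le m$, the manifolds $W^u(O_i)$ and $W^s(O_{i+1})$ have a transverse intersection. The orbit $O_{m+1}$ corresponds under $\Psi$ to the orbit $\tilde O_1$ of $\tilde F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that there is a sequence of counterexamples whose thickness tends to $0$. Along a subsequence the periods are constant and the profiles converge in $C^3$ to some $g_*\in\cS_B$. Then $F\to F_*=(g_*,0)$ and $\Psi\to\psi_*\times\mathrm{id}$ in $C^1$, and $\tilde g\to R^mg_*$. So $g_*$ is $2m$ times renormalizable. We show that all three statements hold far along this subsequence.

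The maps $g_*^j\psi_*$ send $K(R^mg_*)$ into $K(g_*)$. By Lemma~\ref{lem:bounds}, they send $I(R^mg_*)$ to within $\varsigma/4$ of $K(g_*)$. That lemma also gives disjointness and contraction, with room to spare. This proves statement~1.

By (F1) and Lemma~\ref{lem:1d}, the chain-recurrent set of $F|U$ lies in small disjoint neighborhoods of the sets $\Lambda_i\times\{0\}$ and $K_m\times\{0\}$ of $F_*$. Its part near $\Lambda_i\times\{0\}$ is the hyperbolic continuation of that set. The continuation is transitive, so by (F1) it is a node. The remaining part has $q$ cyclically permuted pieces. One of them lies near $\psi_*(K(R^mg_*))\times\{0\}$, and hence in $\Psi(\tilde U)$. This proves statement~2.

For $F_*$, local unstable manifolds are intervals in $\{y=0\}$ and local stable manifolds are vertical. The trajectories of Lemma~\ref{lem:1d} avoid $c$, so they are transverse connections and they persist. The last claim follows from the uniqueness of the continuation of a hyperbolic periodic orbit.
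\end{proof}

\begin{proof}[Proof of the Window Theorem]
Take $t=t(\bp)$ and apply Lemma~\ref{lem:graph} to every $F_n$, with its trapping region $U_n$. By (F2) we obtain nodes $N_1,N_2,\dots$ of $F$ in $U=U_0$, of the required kinds, and saddle orbits $O_i\subset N_i$.

\emph{The last node.}
Let $\cO_n$ be the union of the sets
\[
(F_0^{j_1}\Psi_1)(F_1^{j_2}\Psi_2)\cdots(F_{n-1}^{j_n}\Psi_n)(U_n),\qquad1\le j_i\le q_i .
\]
These are the images of $\Psi_1\cdots\Psi_n(U_n)$ under $Q_{nm}$ consecutive powers of $F$. They are disjoint, $F$ maps them cyclically into one another, and their diameters are $O(2^{-n})$. Moreover $\cO_{n+1}\subset\cO_n$. Therefore $N_\infty=\bigcap\cO_n$ is a Cantor set on which $F$ is the stated odometer.

The map $F^{Q_{nm}}$ sends each piece of $\cO_n$ into its interior. So the $\cO_n$ form a basis of forward invariant neighborhoods of $N_\infty$, which is thus Lyapunov stable. Every chain-recurrent point of $U$ outside $N_1,\dots,N_{nm}$ lies in $\cO_n$. Since an odometer is minimal, $N_\infty$ is a node, and there are no further nodes.

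\emph{The edges.}
By Lemma~\ref{lem:graph} and the inclination lemma~\cite{PT93}, any arc that crosses $W^s(O_j)$ transversally also crosses $W^s(O_{j+1})$ transversally. Hence $W^u(O_i)$ meets $W^s(O_j)$ for all finite $j>i$, and $N_i\to N_j$.

The points whose orbits enter $\operatorname{int}\cO_n$ form an open set, which contains $W^s(O_j)$ when $j>nm$. So we can choose nested compact arcs $\Gamma_j\subset W^u(O_i)$, $j>i$, such that $\Gamma_j$ crosses $W^s(O_j)$ transversally and all its points enter $\cO_n$ whenever $nm<j$. A point common to these arcs converges forwards to $N_\infty$ and backwards to $O_i$. Thus $N_i\to N_\infty$. There are no other edges, because the graph has no cycles.

\emph{The basin.}
For a $C^2$ diffeomorphism, an isolated transitive hyperbolic set that is not an attractor has a stable set of measure zero~\cite{BR75}. This applies to every $N_i$ with $i<\infty$. By (F1), almost every point of $U$ converges to $N_\infty$.

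\emph{The parameters.}
The region $U$ depends only on $t$, and the graph in $U$ determines $\bp$. So $t(\bp)$ is injective.

Suppose that all periods after the $nm$-th equal $2$, and let $0\le i<m$. Write $g_n$ for the profile of $F_n$. At some parameter between $t_n$ and $t_{n+1}$, the fixed point of $R^ig_n$ in $[c,1)$ has multiplier at most $2B\vartheta$ in modulus. It continues with nonpositive multiplier up to $t_{n+1}$, where it is uniformly repelling. The corresponding orbit of $F$ has period $Q_{nm+i}$. One of its eigenvalues is close to this multiplier, and the others are close to $0$. So it loses stability through $-1$ between $t_n$ and $t_{n+1}$.
\end{proof}

\section{Homoclinic tangencies create logistic windows in any dimension}\label{sec:tangency}

The next rescaling is that of Palis and Takens~\cite{PT93} and, in higher dimensions, of Viana~\cite{Via93}. We repeat the computation because we assume only a change of sign in the parameter, and because Section~\ref{sec:lorenz} uses the case $d=1$.

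\begin{lemma}\label{lem:rescale}
Let $\Phi_t$ be a smooth family of maps in dimension $d\ge1$, invertible if $d\ge2$. Suppose that, in coordinates $(\xi,\zeta)\in\bR\times\bR^{d-1}$ with $|\xi|,|\zeta|\le2$ that are $C^7$ jointly with $t$,
\[
\Phi_t(\xi,\zeta)=(\lambda_t\xi,A_t\zeta),\qquad|\lambda_t|>1,\quad|\lambda_t|\,\|A_t\|<1 .
\]
Suppose that $\Phi_t^N(1+u,\zeta)=(\alpha_t(u,\zeta),\beta_t(u,\zeta))$ near $(u,\zeta)=(0,0)$, where $|\beta_t|\le1$ and $\alpha_0=\partial_u\alpha_0=0\ne\partial_u^2\alpha_0$ at $(0,0)$. If the critical value of $\alpha_t(\cdot,0)$ changes sign at $t=0$, then for every $\delta>0$ the family contains $\delta$-windows arbitrarily near $t=0$.
\end{lemma}

\begin{proof}
Rescale $\xi$ so that the critical point of $\alpha_t(\cdot,0)$ is $u=0$ for all $t$, and drop the index $t$. Put
\[
u=\lambda^{-n}x,\qquad\zeta=\zeta_n+n^{-1}\lambda^{-2n}y,\qquad\zeta_n=A^n\beta(0,0).
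\]
In these coordinates $\Phi^{N+n}$ is
\[
x'=\lambda^{2n}\alpha(u,\zeta)-\lambda^n,\qquad
y'=n\lambda^{2n}A^n\big(\beta(u,\zeta)-\beta(0,0)\big).
\]
The number $|\lambda|^n\|A\|^n$ decays exponentially. Taylor's formula therefore gives, in $C^5$ on bounded sets and uniformly in $t$,
\[
(x',y')=(\nu_n+\gamma x^2,0)+o(1),\qquad
\nu_n=\lambda^{2n}\alpha(0,\zeta_n)-\lambda^n,\quad\gamma=\tfrac12\partial_u^2\alpha(0,0).
\]
Now $\lambda^{-2n}\nu_n\to\alpha(0,0)$, which changes sign at $t=0$. So for large $n$ the function $-\gamma\nu_n$ has range $[0,2]$ on some interval near $0$. There define $\mu\in[2,4]$ by $-\gamma\nu_n=\frac\mu2(\frac\mu2-1)$. The substitution $x=-\mu\tilde x/(2\gamma)$ turns $\nu_n+\gamma x^2$ into $\ell_\mu$. The orbits involved follow the homoclinic orbit exactly once, so $\Phi^{N+n}$ is a first return.
\end{proof}

\begin{proof}[Proof of the Tangency Tower Theorem]
Pass to the power of $\Phi_t$ that fixes the saddle. A family near a non-resonant hyperbolic fixed point can be linearized with any finite smoothness, jointly with the parameter~\cite{Tak71,IY91}. The condition on the eigenvalues gives $|\lambda|\,\|A\|<1$ in a suitable norm. The splitting of the tangency is the critical value of $\alpha_t(\cdot,0)$. So Lemma~\ref{lem:rescale} provides $\delta$-windows arbitrarily near $0$, and the Window Theorem and (F2) complete the proof.
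\end{proof}

\end{document}
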